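\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def \E {{\mathbb E}}
\def \P {{\mathbb P}}
\def \RR {{\mathbb R}}
\def \eps {\varepsilon}
\newcommand{\RV}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}

\title[A direct proof for light-tailed perpetuities]{A direct proof of the logarithmic tail asymptotics for light-tailed perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{perpetuity; regular variation; drift condition; dependence structure.}
\subjclass[2020]{Primary 60H25; Secondary 60F10}

\begin{document}
\begin{abstract}
Let $R$ solve $R\stackrel{d}{=}MR+Q$, where $M\in[0,1)$ and $Q\geq0$. Ko\l{}odziejek determined the asymptotics of $-\log\P(R>x)$ when $M$ and $Q$ are independent and the logarithmic tails of $1/(1-M)$ and $Q$ vary regularly. We give a short proof of his theorem that uses no Laplace transforms, Tauberian theorems or smoothing. The upper bound comes from one pathwise inequality and dominated convergence, and the lower bound from a Riemann sum. The same two bounds yield his results for bounded $Q$ and for comonotonic and quadrant dependent $(M,Q)$.
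\end{abstract}

\maketitle

\section{Introduction}
This note concerns the right tail of a \emph{perpetuity}, that is, of a solution to
\begin{align}\label{defperp}
R\stackrel{d}{=}MR+Q,\qquad R\mbox{ independent of }(M,Q).
\end{align}
The vector $(M,Q)$ is called the generator of $R$. We work throughout with
\begin{align}\label{MQ}
\P(0\leq M<1,\ Q\geq0)=1.
\end{align}
Given independent copies $(M_n,Q_n)$ of the generator, consider the Markov chain
\begin{align}\label{it}
R_0=0,\qquad R_n=M_nR_{n-1}+Q_n,\quad n\geq1.
\end{align}
Then $R_n$ has the law of the $n$th partial sum of
\begin{align}\label{series}
\sum_{j=1}^\infty M_1\cdots M_{j-1}Q_j.
\end{align}
All our hypotheses imply $\E Q<\infty$, so this series has finite mean, and its law is the unique solution of \eqref{defperp}. The general theory can be found in \cite{ver79,BDM16}.

Goldie and Gr\"ubel \cite{GG96} linked the tail of $R$ to the behaviour of $M$ near $1$. For constant $Q$, their bounds were developed by Hitczenko and Weso\l{}owski \cite{HW09} and by Hitczenko \cite{Hit10}, and the sharp constants were found by Ko\l{}odziejek \cite{K17}. For random $Q$, Ko\l{}odziejek \cite{K18} introduced the function
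\begin{align}\label{defh}
h(x):=\inf_{t\geq1}\left\{-t\log\P\left(\frac1{1-M}>t,\ Q>\frac xt\right)\right\},\qquad x\geq0.
\end{align}
His main result \cite[Theorem 3.1]{K18}, restated below as Theorem \ref{main}, concerns independent $M$ and $Q$. Under regular variation assumptions it gives
\begin{align}\label{asym}
-\log\P(R>x)\sim\left(\frac{\gamma}{\gamma-1}\right)^{\gamma-1}h(x),
\end{align}
where $\gamma>1$ is the index of $h$. The proof factorizes $\E e^{zR}$ and applies the exponential Tauberian theorems of Kasahara and de Bruijn. These are first translated into the language of convex conjugates, with the help of the Smooth Variation Theorem. The upper bound of \cite{K18} for dependent generators needs a second, much longer argument, which involves the supermodular order.

Among later works, Le Bihan and Ko\l{}odziejek \cite{LK25} use the local dependence measure of \cite{BKT22} to compute the limit of $\log\P(R>x)/\log\P(Q>x)$. In the setting of \eqref{asym} this limit is zero, so it does not identify the rate. A.~Iksanov and O.~Iksanov \cite{II26} obtain non-logarithmic asymptotics in a different regime, where $M$ is a power of a uniform variable and $Q$ is bounded above. We know of no proof of Theorem \ref{main} other than the original one.

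We prove it by working with the chain \eqref{it} itself. To motivate the argument, put
\begin{align}\label{TY}
T:=\frac1{1-M},\qquad Y:=\frac{Q}{1-M},\qquad\mbox{so that}\qquad Mx+Q=x+\frac{Y-x}{T}.
\end{align}
A step with $T>t$ and $Q>y/t$ moves the chain from $x$ up by at least $(y-x)/t$. For the best $t$, its cost, meaning minus the logarithm of its probability, is $h(y)/t$. In the cost per unit of distance $t$ cancels, which suggests that reaching the level $x$ costs
\begin{align}\label{guess}
\int_0^x\inf_{y>u}\frac{h(y)}{y-u}\,\dd u.
\end{align}
This integral is asymptotic to the right hand side of \eqref{asym}. Moreover, its definition is exactly what is needed to control its increment over one step of the chain.

Both halves of the proof have precedents. Bounding the tail from below by a run of favourable steps is the idea of \cite{GG96}, and the optimal dependence of these steps on the current level comes from \cite{K17,K18}. We only shorten that argument, by keeping the step fixed on each of finitely many blocks. The upper bound is a Foster--Lyapunov drift argument (see \cite{MT09}), which takes the place of the induction on moment generating functions in \cite{GG96,HW09,K17,K18}. What we add is the Lyapunov function built from \eqref{guess} and the inequality \eqref{key} for it.

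Here is the plan of the note.
\begin{description}
\item[Section \ref{secPre}: Preliminaries] We state the two textbook facts on regular variation that we use, and two short lemmas.
\item[Section \ref{secInd}: Independent generators] We state the main theorem and its counterpart for bounded $Q$, and deduce them from the bounds of the next two sections.
\item[Sections \ref{secLow} and \ref{secUp}: Lower and upper bound] These are proved without any use of independence between $M$ and $Q$.
\item[Section \ref{secDep}: Dependent generators] As a by-product, we extend \eqref{asym} to a class of dependent generators and recover the bounds of \cite[Section 6]{K18}. The main theorem does not rely on this section.
\item[Section \ref{secPf}: Proofs] We prove the three lemmas of Sections \ref{secPre} and \ref{secInd}.
\end{description}

\section{Preliminaries}\label{secPre}
Asymptotic notation refers to $x\to\infty$. The marginals of the generator are described by the non-decreasing functions
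$$k(x):=-\log\P(Q>x),\qquad f(x):=-x\log\P(M>1-1/x)=-x\log\P(T>x),$$
with $f(0):=0$. The value $k(x)=\infty$ is allowed; thus $g=o(k)$ holds for every finite $g$ if $Q$ is bounded. For $\gamma\in(1,\infty)$ we write
\begin{align}\label{const}
p:=\frac{\gamma}{\gamma-1},\qquad c_\gamma:=p^{\gamma-1},\qquad\mbox{so that}\qquad
\min_{\lambda>1}\frac{\lambda^\gamma}{\lambda-1}=\frac{p^\gamma}{p-1}=\gamma c_\gamma.
\end{align}

\subsection{Regular variation}
We write $g\in\RV_\rho$ if $g$ is measurable, is finite and positive for large $x$, and satisfies $g(\lambda x)/g(x)\to\lambda^\rho$ for each $\lambda>0$. For such $g$ we use the following facts \cite[Proposition 1.3.6(i) and Theorem 1.5.2]{BGT}:
\begin{itemize}
\item[(R1)] $g(x)=x^{\rho+o(1)}$;
\item[(R2)] if $\rho<0$, then $g(\lambda x)/g(x)\to\lambda^\rho$ uniformly in $\lambda\in[1,\infty)$.
\end{itemize}

\begin{lemma}\label{lemInt}
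Let $X\geq0$ be a random variable and let $\phi\colon[0,\infty)\to[0,\infty)$ be a non-decreasing function in $\RV_\rho$, $\rho>0$. If, for some $\eps>0$, one has $-\log\P(X>x)\geq(1+\eps)\phi(x)$ for large $x$, then $\E e^{\phi(X)}<\infty$.
\end{lemma}

\subsection{The cost function and the convex conjugate}
As in \cite{K18}, the convex conjugate of $g$ is $g^\ast(z):=\sup_{x>0}\{zx-g(x)\}$; we allow any real $z$. Directly from the definition, $g^{\ast\ast}\leq g$ on $(0,\infty)$. Conjugates are needed only to state the main theorem in its original form. The next lemma evaluates \eqref{guess}.

\begin{lemma}\label{lemV}
Let $g\colon[0,\infty)\to[0,\infty)$ belong to $\RV_\gamma$, $\gamma>1$, and for $x\geq0$ put
\begin{align}\label{defV}
v(x):=\inf_{y>x}\frac{g(y)}{y-x},\qquad V(x):=\int_0^xv(u)\,\dd u.
\end{align}
Then $v$ is finite, non-negative and non-decreasing, and $V(x)\sim c_\gamma\,g(x)$. Moreover, $g^{\ast\ast}(x)\sim g(x)$.
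\end{lemma}

\section{Independent generators}\label{secInd}
The following two statements are Theorems 3.1 and 3.2 of \cite{K18}. In both, \eqref{MQ} holds automatically, because $\P(M\geq1)\leq e^{-f(x)/x}\to0$.

\begin{thm}\label{main}
Suppose that $M$ and $Q$ are independent and non-negative, with $f\in\RV_r$ and $k\in\RV_\alpha$ for some $r,\alpha>1$. Put $\gamma=\alpha r/(\alpha+r-1)$. Then $h$ and $(f^\ast\circ k^\ast)^\ast$ belong to $\RV_\gamma$, and
$$-\log\P(R>x)\sim c_\gamma\,h(x)\sim c_\gamma\,(f^\ast\circ k^\ast)^\ast(x).$$
\end{thm}
In \cite{K18} the same index is written as $\gamma=\beta r^\ast/(\beta r^\ast-1)$, with $\beta=\alpha/(\alpha-1)$ and $r^\ast=r/(r-1)$. Note that $1<\gamma<\min\{r,\alpha\}$.

\begin{thm}\label{bounded}
Suppose that $M$ and $Q$ are independent and non-negative, with $f\in\RV_r$ for some $r>1$ and $q_+:=\operatorname{ess\,sup}Q\in(0,\infty)$. Then
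$$-\log\P(R>x)\sim c_r\,f(x/q_+).$$
\end{thm}

Regular variation of $h$ is supplied by the next lemma. Its version with the maximum is used only in Section \ref{secDep}.

\begin{lemma}\label{lemh}
Let $f\in\RV_r$ and $k\in\RV_\alpha$ with $r,\alpha>1$, and let $\gamma=\alpha r/(\alpha+r-1)$. Let $F(t,q)$ stand either for $f(t)+tk(q)$ or for $\max\{f(t),tk(q)\}$. Then
$$\tilde h(x):=\inf_{t>0}F(t,x/t)$$
belongs to $\RV_\gamma$. For large $x$, the infimum is unchanged if it is taken over $t\geq1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By independence, $h(x)=\inf_{t\geq1}\{f(t)+tk(x/t)\}$. So for large $x$, $h$ agrees with the function $\tilde h\in\RV_\gamma$ of Lemma \ref{lemh}, and $h=o(k)$ by (R1). Choosing $t=T$ in the infimum for $h(Y)$ gives
$$\frac{h(Y)}{T}\leq\frac{f(T)}{T}+k(Q).$$
The two summands are independent. By Lemma \ref{lemInt}, each has a finite exponential moment of every order $\theta\in(0,1)$; hence so does $h(Y)/T$. Theorems \ref{lower} and \ref{upper} with $g=h$ now show that $-\log\P(R>x)\sim c_\gamma h(x)$.

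Finally, the substitution $x=tq$ gives
$$\tilde h^\ast(z)=\sup_{t>0}\,\sup_{q>0}\big\{t\,(zq-k(q))-f(t)\big\}=f^\ast(k^\ast(z)).$$
Thus $(f^\ast\circ k^\ast)^\ast=\tilde h^{\ast\ast}\sim\tilde h\sim h$ by Lemma \ref{lemV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $g(x)=f(x/q_+)$. Since $g(Y)/T\leq f(T)/T$, Lemma \ref{lemInt} allows us to apply Theorem \ref{upper} to $g$. Next, $k(x/t)=\infty$ for $t\leq x/q_+$, so for $q\in(0,q_+)$ and large $x$,
$$g(x)\leq h(x)\leq f(x/q)+xk(q)/q\sim(q_+/q)^r g(x).$$
Hence $h\sim g$, and Theorem \ref{lower} applied to $h$ gives the matching lower bound.
\end{proof}

\section{Lower bound}\label{secLow}
\begin{thm}\label{lower}
Assume \eqref{MQ}. Let $g\colon[0,\infty)\to[0,\infty)$ belong to $\RV_\gamma$, $\gamma>1$, with $g=o(k)$. If $h\leq g$, then
\begin{align}\label{LB}
\liminf_{x\to\infty}\frac{\log\P(R>x)}{g(x)}\geq-c_\gamma.
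\end{align}
\end{thm}

\begin{proof}
Let $H(x):=-\log\P(R>x)$. Fix $0\leq a<b$ and put $y=pbx$. As $h(y)\leq g(y)$, there is $t=t(x)\geq1$ such that the event $A=\{T>t,\ Q>y/t\}$ satisfies
$$-\log\P(A)\leq\frac{g(y)+1}{t}.$$
We have $t(x)\to\infty$. Indeed, if $t\leq K$ along a sequence $x\to\infty$, then along that sequence $k(y/K)\leq-\log\P(A)=O(g(y/K))$, contrary to $g=o(k)$.

Put $d=(p-1)bx/t$. For $0\leq s\leq bx$, on $A\cap\{R>s\}$ we have $MR+Q>s+(y-s)/t\geq s+d$. Therefore \eqref{defperp} gives
$$H(s+d)\leq H(s)+\frac{g(y)+1}{t},\qquad 0\leq s\leq bx.$$
Start from $s=ax$ and apply this $n=\lceil(b-a)x/d\rceil$ times. Since $t\to\infty$, we have $n/t\to(b-a)/((p-1)b)$. Also $g(y)\sim(pb)^\gamma g(x)$, so by \eqref{const},
$$H(bx)\leq H(ax)+\big(c_\gamma\,\gamma b^{\gamma-1}(b-a)+o(1)\big)g(x).$$
Now take $(a,b)=(\frac{j-1}N,\frac jN)$ for $j=1,\ldots,N$ in turn. Since $\P(R>0)\geq\P(A)>0$, the value $H(0)$ is finite, and we obtain
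$$\limsup_{x\to\infty}\frac{H(x)}{g(x)}\leq c_\gamma\cdot\frac1N\sum_{j=1}^N\gamma\Big(\frac jN\Big)^{\gamma-1}.$$
The Riemann sum tends to $1$ as $N\to\infty$.
\end{proof}

\section{Upper bound}\label{secUp}
\begin{thm}\label{upper}
Assume \eqref{MQ}. Let $g\colon[0,\infty)\to[0,\infty)$ belong to $\RV_\gamma$, $\gamma>1$, with $g=o(k)$. If $\xi:=g(Y)/T$ satisfies $\E e^{\theta\xi}<\infty$ for all $\theta\in(0,1)$, then
\begin{align}\label{UB}
\limsup_{x\to\infty}\frac{\log\P(R>x)}{g(x)}\leq-c_\gamma.
\end{align}
\end{thm}

\begin{proof}
Let $v$ and $V$ be given by \eqref{defV} and fix $\theta\in(0,1)$. We claim that for all $x\geq0$,
\begin{align}\label{key}
\Delta(x):=V(Mx+Q)-V(x)\leq\max\left\{\frac{\xi}{\theta},\ V\Big(\frac{Q}{1-\theta}\Big)\right\}.
\end{align}
By \eqref{TY}, the point $x'=Mx+Q$ lies between $x$ and $Y$. If $Y\leq x$, then $\Delta(x)\leq0$, so let $Y>x$. If $M<\theta$, then $\Delta(x)\leq V(Y)\leq V(Q/(1-\theta))$. If $M\geq\theta$, we use $x'-x=(1-M)(Y-x)$ and $Y-x'=M(Y-x)>0$. The monotonicity of $v$ and its definition give
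$$\Delta(x)\leq(x'-x)\,v(x')\leq\frac{x'-x}{Y-x'}\,g(Y)=\frac{\xi}{M}\leq\frac\xi\theta.$$
This proves \eqref{key}.

Consequently, all the variables $e^{\theta^2\Delta(x)}$, $x\geq0$, are dominated by
$$D:=e^{\theta\xi}+e^{V(Q/(1-\theta))}.$$
The first term is integrable by assumption. The second is integrable by Lemma \ref{lemInt}, because $V(x/(1-\theta))=O(g(x))=o(k(x))$. Moreover, $\Delta(x)\to-\infty$ a.s., since $M<1$ and $V$ is a non-decreasing function in $\RV_\gamma$. By dominated convergence, there is $x_0$ such that $\E e^{\theta^2\Delta(x)}\leq1/2$ for $x>x_0$. With $W:=e^{\theta^2V}$ and $C:=W(x_0)\,\E D\geq1$, it follows that
$$\E W(Mx+Q)\leq\tfrac12W(x)+C\qquad\mbox{for all }x\geq0.$$
By induction, the chain \eqref{it} satisfies $\E W(R_n)\leq2C$ for every $n$. Monotone convergence in \eqref{series} gives $\E W(R)\leq2C$. By Markov's inequality and Lemma \ref{lemV},
$$\log\P(R>x)\leq\log(2C)-\theta^2V(x)\sim-\theta^2c_\gamma\,g(x).$$
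It remains to let $\theta\uparrow1$.
\end{proof}

\section{Dependent generators}\label{secDep}
In Section \ref{secInd}, independence served to identify $h$ and to check the integrability of $e^{\theta\xi}$. For the latter purpose a weak moment condition is enough.

\begin{thm}\label{dep}
Assume \eqref{MQ} and that all moments of $\log T$ are finite. Let $g\colon[0,\infty)\to[0,\infty)$ be a non-decreasing function in $\RV_\gamma$, $\gamma>1$, with $g=o(k)$. If $g\leq h$, then \eqref{UB} holds.

In particular, if $h\in\RV_\gamma$ with $\gamma>1$ and $h=o(k)$, then $-\log\P(R>x)\sim c_\gamma h(x)$, whatever the dependence between $M$ and $Q$.
\end{thm}

\begin{proof}
By Theorem \ref{upper}, it suffices to show that $\E e^{\theta^2\xi}<\infty$ for each $\theta\in(0,1)$. Choose $\lambda>1$ with $\theta\lambda^{2\gamma}<1$, and then an integer $j_0\geq1$ such that $\theta g(\lambda^{j+1})\leq g(\lambda^{j-1})$ for $j\geq j_0$. For integers $i\geq0$ and $j\geq j_0$, let
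$$A_{ij}=\{\lambda^i<T\leq\lambda^{i+1},\ \lambda^j<Y\leq\lambda^{j+1}\}\subset\{T>\lambda^i,\ Q>\lambda^{j-1}/\lambda^i\}.$$
By \eqref{defh}, on $A_{ij}$ we have
$$\theta\xi\leq\theta\lambda^{-i}g(\lambda^{j+1})\leq\lambda^{-i}h(\lambda^{j-1})\leq-\log\P(A_{ij}).$$
Hence $\E e^{\theta^2\xi}I_{A_{ij}}\leq\P(A_{ij})^{1-\theta}$. These bounds are summable: $\log T+\log^+Y$ has all moments, so $\P(A_{ij})=O((i+j)^{-m})$ for every $m$. Outside the sets $A_{ij}$ there are two possibilities. Either $Y\leq\lambda^{j_0}$, and then $\xi\leq g(\lambda^{j_0})$; or $T=1$, and then $\xi=g(Q)$, to which Lemma \ref{lemInt} applies.

For the last assertion, take $g=h$ and use Theorem \ref{lower} as well.
\end{proof}

Recall that $(M,Q)$ is \emph{comonotonic} if $\P(M>m,Q>q)=\min\{\P(M>m),\P(Q>q)\}$ for all $m,q$. It is \emph{positively} (\emph{negatively}) \emph{quadrant dependent} if this probability is always at least (at most) $\P(M>m)\P(Q>q)$. For comonotonic and for independent generators, \eqref{defh} becomes, respectively,
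$$h_{co}(x):=\inf_{t\geq1}\max\{f(t),tk(x/t)\},\qquad h_{ind}(x):=\inf_{t\geq1}\{f(t)+tk(x/t)\}.$$

\begin{cor}\label{cor}
Let $M,Q\geq0$, $f\in\RV_r$ and $k\in\RV_\alpha$ with $r,\alpha>1$, and let $\gamma=\alpha r/(\alpha+r-1)$.
\begin{itemize}
\item[\rm(i)] The bound \eqref{UB} holds with $g=h_{co}$. If $(M,Q)$ is comonotonic, then $-\log\P(R>x)\sim c_\gamma h_{co}(x)$.
\item[\rm(ii)] With $g=h_{ind}$, negative quadrant dependence implies \eqref{UB}, and positive quadrant dependence implies \eqref{LB}.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{lemh} and (R1), both $h_{co}$ and $h_{ind}$ belong to $\RV_\gamma$ and are $o(k)$, and $T$ has all moments. We always have $h\geq h_{co}$, with equality in the comonotonic case. Negative quadrant dependence gives $h\geq h_{ind}$, and positive quadrant dependence gives $h\leq h_{ind}$. Now apply Theorems \ref{dep} and \ref{lower}.
\end{proof}

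\begin{remark}
Corollary \ref{cor} recovers Theorems 6.1 and 6.2 of \cite{K18}; the upper bound in Theorem 6.2(ii) there is our (i), expressed through $h_{ind}$. The condition $h=o(k)$ cannot be dropped from Theorem \ref{dep}, since for deterministic $M$ the constant is different \cite[Example 5.1]{K18}. The one-sided bound of \cite[Theorem 5.1]{K18} also covers that regime and the indices $\gamma\in\{1,\infty\}$. We do not revisit those cases.
\end{remark}

\section{Proofs of auxiliary results}\label{secPf}
\begin{proof}[Proof of Lemma \ref{lemInt}]
We have $\E e^{\phi(X)}\leq e^{\phi(0)}+\sum_{n\geq0}e^{\phi(n+1)}\P(X>n)$. Monotonicity and regular variation give $\phi(n+1)\sim\phi(n)$. So the $n$th term is eventually at most $e^{-\eps\phi(n)/2}$, which is summable by (R1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemV}]
Clearly $0\leq v<\infty$. As $x$ increases, the quotients in \eqref{defV} do not decrease and the range of $y$ shrinks, so $v$ is non-decreasing. Substitute $y=\lambda x$ and apply (R2) to $G(x)=x/g(x)\in\RV_{1-\gamma}$. By \eqref{const},
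$$\frac{g(x)}{xv(x)}=\sup_{\lambda>1}\Big(1-\frac1\lambda\Big)\frac{G(\lambda x)}{G(x)}\longrightarrow\sup_{\lambda>1}\frac{\lambda-1}{\lambda^\gamma}=\frac{p-1}{p^\gamma}=\frac1{\gamma c_\gamma}.$$
In particular $v\in\RV_{\gamma-1}$, and bounded convergence gives
$$\frac{V(x)}{xv(x)}=\int_0^1\frac{v(\lambda x)}{v(x)}\,\dd\lambda\longrightarrow\frac1\gamma.$$
Thus $V\sim c_\gamma g$. Finally, $g(y)\geq v(x)(y-x)$ for all $y>0$, that is, $g^\ast(v(x))\leq xv(x)$. Hence for large $x$,
$$g(px)\geq g^{\ast\ast}(px)\geq px\,v(x)-g^\ast(v(x))\geq(p-1)xv(x)\sim g(px),$$
which proves that $g^{\ast\ast}\sim g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemh}]
Let $a=\alpha/(\alpha+r-1)$ and $b=1-a$, so that $ar=a+b\alpha=\gamma$. The choice $t=x^a$ and (R1) show that $\tilde h(x)\leq x^{\gamma+o(1)}$. Now choose $t=t(x)>0$ and $q=x/t$ in any way such that $F(t,q)\leq\tilde h(x)+1$. Then
$$f(t)\leq x^{\gamma+o(1)}\qquad\mbox{and}\qquad \frac{k(q)}q=\frac{tk(q)}{x}\leq x^{\gamma-1+o(1)}.$$
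Since $\gamma<r$ and $\gamma<\alpha$, (R1) forces $t=o(x)$ and $q=o(x)$. As $tq=x$, both $t$ and $q$ tend to infinity. It follows that $\tilde h(x)\geq f(t)-1\to\infty$. It also follows, the choice being arbitrary, that for large $x$ the values $t<1$ do not affect the infimum.

For each $\lambda>0$, regular variation of $f$ and $k$ now gives
$$\tilde h(\lambda x)\leq F(\lambda^at,\lambda^bq)\sim\lambda^\gamma F(t,q)\sim\lambda^\gamma\tilde h(x).$$
Thus $\limsup\tilde h(\lambda x)/\tilde h(x)\leq\lambda^\gamma$. The same bound for $1/\lambda$ gives $\liminf\tilde h(\lambda x)/\tilde h(x)\geq\lambda^\gamma$. Being monotone, $\tilde h$ is measurable, and so $\tilde h\in\RV_\gamma$.
\end{proof}

\end{document}
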